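\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite,hyperref}

\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of uniform stability for the\\[0.2cm]
matrix inverse Sturm-Liouville problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We give a short, self-contained proof of Bondarenko's theorem on the uniform stability of recovering a self-adjoint matrix Sturm-Liouville operator on a finite interval from its eigenvalues and norming vectors. The proof rests on the Gelfand-Levitan equation and on a Riccati identity for the diagonal of its solution. It also shows how the constants depend on the lower Riesz bound $\eps$ of the spectral data: the coefficients of the operator are bounded by $C\eps^{-3}$, and the Lipschitz constant is at most $C\eps^{-5}$. Both exponents are optimal.

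\section{Introduction}\label{sec:intr}

This paper deals with the boundary value problem $\mathcal L=\mathcal L(Q,h,H)$ given by
\begin{gather}
-Y''+Q(x)Y=\la Y,\quad x\in(0,\pi),\label{eqv}\\
Y'(0)-hY(0)=0,\qquad Y'(\pi)+HY(\pi)=0.\label{bc}
\end{gather}
Here $Y$ takes values in $\mathbb C^m$, the $(m\times m)$ matrices $Q(x)$, $h$, $H$ are Hermitian, and the entries of $Q$ belong to $L_2(0,\pi)$. We are interested in how $Q$, $h$, $H$ depend on the eigenvalues $\la_u$ and on the initial values $v_u=Y_u(0)$ of the orthonormal eigenfunctions.

Uniqueness and reconstruction for this inverse problem were studied by Yurko \cite{Yur06}, among others. Spectral data of matrix operators have been characterized by Chelkak and Korotyaev \cite{CK09}, Mykytyuk and Trush \cite{MT10}, and Bondarenko \cite{Bond19}. For $m=1$, Lipschitz estimates that hold uniformly on explicitly described sets of spectral data are due to Savchuk and Shkalikov \cite{SS10,SS10b} and to Hryniv \cite{Hryn11}. Recent work on uniform stability concerns star-shaped graphs \cite{CB26,Kuz26} and higher-order operators \cite{Bond26}.

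For arbitrary $m$, the uniform stability was established by Bondarenko \cite[Theorem~3.8]{Bond25}. Her theorem applies to sets $\mathcal S_{\Omega,\eps}$ of spectral data, where $\Omega$ bounds the remainders in the asymptotics and $\eps$ is a lower Riesz bound of the system $\{v_u\cos\sqrt{\la_u}\,x\}$. The proof in \cite{Bond25} uses the method of spectral mappings, which leads to a linear equation in a space of matrix sequences. The inverse operator of that equation is bounded by contradiction. This involves a weak limit of spectral data, the completeness of the limit system, and the inverse spectral theory of matrix operators with distributional potentials. Two further series of estimates then give the boundedness and the stability. The argument provides no information on how the constants depend on $\eps$.

We prove the same theorem directly, in three steps. First, the spectral data are encoded in one function $f$, which depends on them in a Lipschitz way in the $W_2^1$-norm. Second, the Riesz bound says precisely that the transformation operator has norm at most $\eps^{-1}$. Hence the Gelfand-Levitan equation is coercive, and $f$ controls its solution $K(x,t)$ in the uniform norm. Third, a Riccati identity expresses $Q$ through $K$ and $f'$, so no derivative of $K$ has to be estimated. There is no compactness argument, and no theorem of inverse spectral theory is assumed. The only spectral fact that we take for granted is that $\mathcal L$ has an orthonormal basis of eigenfunctions, with real eigenvalues tending to $+\infty$.

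The closest earlier argument is that of Hryniv \cite{Hryn11} for the scalar Dirichlet problem. From it we take the general plan, including the passage from a Riesz bound to the uniform positivity of the Gelfand-Levitan operator (on the role of this positivity, see also Symes \cite{Sym79}). For $L_2$-potentials, Hryniv goes on to construct and estimate $\partial_xK$ by means of finite-data approximations. The Riccati identity makes this step unnecessary. That identity is a relative of the Krein-Bellman formula for Fredholm resolvents \cite{Krein55,Bell57}, whose connection with Riccati equations is well known \cite{Kai69}. The transformation operator and the integral equation are classical \cite{GL51,Mar86}, and we include their short derivations in the matrix setting. Multiple and clustered eigenvalues enter only in the first step, where we apply the Taylor expansion device of Duffin and Eachus \cite{DE42} to whole groups of eigenvalues.

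Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the theorems. The function $f$ is studied in Section~\ref{sec:series}. In Section~\ref{sec:maineq}, we obtain the Gelfand-Levitan equation and the Riccati identity. Section~\ref{sec:stab} completes the proofs and shows by an example that the powers of $\eps$ are optimal.

\section{Preliminaries}\label{sec:prelim}

Our \textbf{notations} are close to those of \cite{Bond25}.
\begin{itemize}
\item The set $J:=\{(n,k)\colon n\ge1,\ 1\le k\le m\}$ is ordered lexicographically.
\item Vectors carry the Euclidean norm and matrices the norm $\|A\|=(\tr A^*A)^{1/2}$. The norms $\|\cdot\|_{L_p}$ and the supremum norm $\|\cdot\|_\infty$ are built on these. The scalar product in $L_2((0,\pi);\mathbb C^m)$ is linear in the second argument. The unit matrix is $I_m$.
\item $W:=W_2^1((-2\pi,2\pi);\mathbb C^{m\times m})$, with $\|g\|_W^2=\|g\|_{L_2}^2+\|g'\|_{L_2}^2$. This space is continuously embedded in the space of continuous matrix functions on $[-2\pi,2\pi]$.
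\item A tilde marks objects related to a second problem $\tilde{\mathcal L}=\mathcal L(\tilde Q,\tilde h,\tilde H)$, and $\hat\gamma:=\gamma-\tilde\gamma$.
\item Unless stated otherwise, $C$ denotes positive constants that depend only on $m$ and on the number $\Omega$ introduced below. They never depend on $\eps$.
\end{itemize}

Let $\{\la_u\}_{u\in J}$ be the eigenvalues of $\mathcal L$, listed with multiplicities in non-decreasing order, and let $\{Y_u\}_{u\in J}$ be any corresponding orthonormal basis of eigenfunctions. Put
$$
v_u:=Y_u(0),\qquad \be_u:=v_uv_u^*,\qquad \rho_u:=\sqrt{\la_u},\qquad \chi_u(x):=v_u\cos\rho_ux,
$$
where $\arg\rho_u\in(-\frac\pi2,\frac\pi2]$. The function $\cos\rho_ux$ is real-valued even if $\la_u<0$. Let $V_n$ be the matrix with the columns $v_{n1},\dots,v_{nm}$. The sequence $\mathscr S=\{\la_u,v_u\}_{u\in J}$ is called the \textit{spectral data} of $\mathcal L$.

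\begin{ip}\label{ip}
Recover $Q$, $h$, and $H$ from $\mathscr S$.
\end{ip}

The problem $\mathcal L(0,0,0)$ has spectral data $\mathscr S^0$ with $\rho^0_{nk}=n-1$, $v^0_{1k}=\sqrt{1/\pi}\,e_k$, and $v^0_{nk}=\sqrt{2/\pi}\,e_k$ for $n\ge2$, where $\{e_k\}$ is the standard basis of $\mathbb C^m$.

Introduce the Hermitian matrix function
$$
U(x):=h+\frac12\int_0^xQ(s)\,ds .
$$
As in \cite{Bond25}, all problems are assumed to satisfy
\begin{equation}\label{omega0}
H+U(\pi)=0.
\end{equation}
In fact, \eqref{omega0} follows from the other hypotheses of our theorems (see Remark~\ref{rem:omega}).

\section{Main results}\label{sec:main}

The following two definitions are taken from \cite{Bond25}.

\begin{defin}[Set $\mathcal S_{\Omega,\eps}$]\label{def:S}
Let $\Omega,\eps>0$. We write $\mathscr S\in\mathcal S_{\Omega,\eps}$ if
\begin{equation}\label{asympt}
\sum_{(n,k)\in J}n^2|\rho_{nk}-(n-1)|^2\le\Omega^2,\qquad
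\sum_{n\ge1}n^2\Bigl\|V_n^*V_n-\frac2\pi I_m\Bigr\|^2\le\Omega^2,
\end{equation}
and $\{\chi_u\}$ is a Riesz basis of $L_2((0,\pi);\mathbb C^m)$ such that
\begin{equation}\label{RB}
\Bigl\|\sum_{u\in J}a_u\chi_u\Bigr\|_{L_2}\ge\eps\,\|\{a_u\}\|_{l_2}\quad\text{for all }\{a_u\}\in l_2 .
\end{equation}
\end{defin}

Since \eqref{asympt} gives $\|\chi_{nk}\|_{L_2}\to1$ as $n\to\infty$, these conditions force $\eps\le1$.

\begin{defin}[Partition $\mathscr P$]\label{def:Z}
Choose any indices $(1,1)=u_1<u_2<\dots$ in $J$, and let $\mathscr P$ be the partition of $J$ into the blocks $J_s:=\{u\colon u_s\le u<u_{s+1}\}$, $s\ge1$. Put
\begin{gather*}
\zeta_s:=\sum_{u\in J_s}|\rho_u-\tilde\rho_u|
+\sum_{u,w\in J_s}\bigl(|\rho_u-\rho_w|+|\tilde\rho_u-\tilde\rho_w|\bigr)
+\Bigl\|\sum_{u\in J_s}(\be_u-\tilde\be_u)\Bigr\|,\\
Z=Z(\mathscr P,\mathscr S,\tilde{\mathscr S}):=\Bigl(\sum_{s\ge1}s^2\zeta_s^2\Bigr)^{1/2}.
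\end{gather*}
\end{defin}

The first theorem bounds the solution of Inverse Problem~\ref{ip}, and the second one gives its uniform stability.

\begin{thm}\label{thm:bound}
If the spectral data of $\mathcal L(Q,h,H)$ belong to $\mathcal S_{\Omega,\eps}$, then
$$
\|Q\|_{L_2}+\|h\|+\|H\|\le C\eps^{-3},
$$
where $C$ depends only on $m$ and $\Omega$.
\end{thm}

\begin{thm}\label{thm:stab}
If the spectral data $\mathscr S$ of $\mathcal L(Q,h,H)$ and $\tilde{\mathscr S}$ of $\mathcal L(\tilde Q,\tilde h,\tilde H)$ belong to $\mathcal S_{\Omega,\eps}$, then, for every partition $\mathscr P$ as in Definition~\ref{def:Z},
$$
\|Q-\tilde Q\|_{L_2}+\|h-\tilde h\|+\|H-\tilde H\|\le C\eps^{-5}\,Z(\mathscr P,\mathscr S,\tilde{\mathscr S}),
$$
where $C$ depends only on $m$ and $\Omega$.
\end{thm}

Theorem~\ref{thm:stab} is the main theorem of \cite{Bond25} (Theorem~3.8 there), with $C\eps^{-5}$ in place of an unspecified constant $C(\Omega,\eps)$. The matrix norms used in \cite{Bond25} are equivalent to ours, so passing to them changes $\Omega$, $Z$, and the left-hand sides only by factors bounded in terms of $m$. Theorem~\ref{thm:bound} sharpens the bound in \cite[Theorem~3.4]{Bond25} in the same way. The existence of a problem with prescribed spectral data \cite{Bond19} is neither used nor reproved here. We also do not discuss the extensions to other settings in \cite[Sections~9 and~10]{Bond25}.

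\section{Bounds for the spectral series}\label{sec:series}

In this section, we attach a function $f\in W$ to the spectral data and show that $\|\hat f\|_W\le CZ$. Only \eqref{asympt} is used. Since $\|\be_{nk}\|=\|v_{nk}\|^2$ is a diagonal entry of $V_n^*V_n$, we have
\begin{equation}\label{rough}
|\rho_{nk}-n|\le r,\qquad \|\be_{nk}\|\le r,\qquad r:=\Omega+1 .
\end{equation}
The data $\mathscr S^0$ satisfy \eqref{rough} as well.

\begin{lem}\label{lem:series}
Suppose that $\mathscr S$ and $\tilde{\mathscr S}$ satisfy \eqref{rough} and that $Z\le M<\infty$. Then the series
\begin{equation}\label{blocks}
\sum_{s\ge1}\Bigl(\sum_{u\in J_s}\bigl(\be_u\cos\rho_ux-\tilde\be_u\cos\tilde\rho_ux\bigr)\Bigr)
\end{equation}
converges in $W$, and the norm of its sum is at most $C(m,\Omega,M)Z$.
\end{lem}

\begin{proof}
In this proof, $C$ may also depend on $M$. Let $n_s$ be the first component of the index $u_s$. For $u\in J_s$, both $\rho_u$ and $\tilde\rho_u$ are within $\zeta_s\le M$ of $\rho_{u_s}$. Hence they lie in the disc $|z-n_s|\le d$, where $d:=M+r$. By \eqref{rough}, every $(n,k)\in J_s$ then satisfies $n_s\le n\le n_s+d+r$. It follows that $\#J_s\le C$ and $n_s\le Cs$.

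Consider the moments
$$
\mu_{sj}:=\sum_{u\in J_s}\bigl(\be_u(\rho_u-n_s)^j-\tilde\be_u(\tilde\rho_u-n_s)^j\bigr),\quad j\ge0 .
$$
If all $\rho_u$ and $\tilde\rho_u$ here are replaced by $\rho_{u_s}$, the sum has norm at most $d^j\zeta_s$. This replacement changes each power by at most $jd^{j-1}\zeta_s$. Therefore $\|\mu_{sj}\|\le C(2d)^j\zeta_s$.

Expanding $e^{i(\rho-n_s)x}$ in powers of $x$, we get for $p\le q$
\begin{equation}\label{taylor}
\sum_{s=p}^q\sum_{u\in J_s}\bigl(\be_ue^{i\rho_ux}-\tilde\be_ue^{i\tilde\rho_ux}\bigr)
=\sum_{j\ge0}\frac{(ix)^j}{j!}\sum_{s=p}^q\mu_{sj}e^{in_sx}.
\end{equation}
Each integer occurs among the $n_s$ at most $m$ times, so Parseval's equality gives
$$
\Bigl\|\sum_{s=p}^q\mu_{sj}e^{in_sx}\Bigr\|_W^2\le4\pi m\sum_{s=p}^q(1+n_s^2)\|\mu_{sj}\|^2
\le C(2d)^{2j}\sum_{s=p}^qs^2\zeta_s^2 .
$$
Multiplication by $x$ has norm at most $2\pi+1<8$ in $W$. Thus the $W$-norm of \eqref{taylor} does not exceed $Ce^{16d}\bigl(\sum_{s=p}^qs^2\zeta_s^2\bigr)^{1/2}$. The same bound holds for the even part of \eqref{taylor}, which is the corresponding segment of \eqref{blocks}. This proves both the convergence and the estimate.
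\end{proof}

\begin{lem}\label{lem:f}
If $\mathscr S$ satisfies \eqref{asympt}, then the series
\begin{equation}\label{deff}
f(x):=\sum_{n\ge1}\Bigl(\sum_{k=1}^m\bigl(\be_{nk}\cos\rho_{nk}x-\be^0_{nk}\cos\rho^0_{nk}x\bigr)\Bigr)
\end{equation}
converges in $W$, and $\|f\|_W\le C$. If $\tilde{\mathscr S}$ also satisfies \eqref{asympt}, then $\|\hat f\|_W\le CZ$ for every partition $\mathscr P$.
\end{lem}

\begin{proof}
The Hermitian matrices $\sum_k\be_{nk}=V_nV_n^*$ and $V_n^*V_n$ have the same eigenvalues, so they are at the same distance from $\frac2\pi I_m$. Hence, for the pair $\mathscr S$, $\mathscr S^0$ and the blocks $J_n=\{(n,k)\}_{k=1}^m$, the conditions \eqref{asympt} give $Z\le C$. Lemma~\ref{lem:series} now yields the first assertion.

Turn to the pair $\mathscr S$, $\tilde{\mathscr S}$ and an arbitrary $\mathscr P$. If $Z>1$, then $\|\hat f\|_W\le\|f\|_W+\|\tilde f\|_W\le CZ$. If $Z\le1$, then $\zeta_s\to0$, whereas $\rho_{N+1,1}-\rho_{Nm}\to1$. So, for all large $N$, the indices $(N,m)$ and $(N+1,1)$ lie in different blocks, and the $N$-th partial sum of the series for $\hat f$ is a partial sum of \eqref{blocks}. Thus the sum of \eqref{blocks} is $\hat f$, and Lemma~\ref{lem:series} with $M=1$ gives the estimate.
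\end{proof}

\section{Main equation}\label{sec:maineq}

Here we connect $f$ with the potential. Let $\vv(x,\la)$ be the matrix solution of \eqref{eqv} with $\vv(0,\la)=I_m$ and $\vv'(0,\la)=h$, so that $Y_u(x)=\vv(x,\la_u)v_u$. We start with the classical transformation operator (cf.\ \cite[Section~1.2]{Mar86}).

\begin{lem}\label{lem:K}
There is a continuous matrix function $K(x,t)$, $0\le t\le x\le\pi$, such that
\begin{equation}\label{transf}
\vv(x,\rho^2)=\cos\rho x\,I_m+\int_0^xK(x,t)\cos\rho t\,dt\quad(\rho\in\mathbb C),\qquad K(x,x)=U(x).
\end{equation}
\end{lem}

\begin{proof}
The function $\vv$ is the unique continuous solution of the Volterra equation
\begin{equation}\label{volt}
\vv(x,\rho^2)=\cos\rho x\,I_m+\frac{\sin\rho x}{\rho}\,h+\int_0^x\frac{\sin\rho(x-s)}{\rho}\,Q(s)\vv(s,\rho^2)\,ds .
\end{equation}
In the triangle $|t|\le x\le\pi$, consider the equation
\begin{equation}\label{eqP}
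P(x,t)=\frac h2+\frac12\int_0^{(x+t)/2}Q(s)\,ds+\frac12\iint_{D(x,t)}Q(s)P(s,\tau)\,d\tau\,ds,
\end{equation}
where $D(x,t):=\{(s,\tau)\colon|\tau|\le s,\ |t-\tau|\le x-s\}$. By induction, the $j$-th term of its Neumann series is continuous and bounded by
$\frac12(\|h\|+\|Q\|_{L_1})\bigl(\pi\int_0^x\|Q(s)\|\,ds\bigr)^j/j!$.
So \eqref{eqP} has a continuous solution $P$.

Multiply \eqref{eqP} by $\cos\rho t$ and integrate over $|t|\le x$. Apply Fubini's theorem and the formula
$$
\frac12\int_{\tau-(x-s)}^{\tau+(x-s)}\cos\rho t\,dt=\frac{\sin\rho(x-s)}{\rho}\cos\rho\tau,
$$
taking $\tau=s$ for the second term on the right of \eqref{eqP}. The result says that $\cos\rho x\,I_m+\int_{-x}^xP(x,t)\cos\rho t\,dt$ solves \eqref{volt}. Put $K(x,t):=P(x,t)+P(x,-t)$. The sets $D(x,\pm x)$ have zero area, so $K(x,x)=U(x)$.
\end{proof}

Let $\mathbf K$ be the Volterra operator in $L_2((0,\pi);\mathbb C^m)$ with the kernel $K$, and let $T:=I+\mathbf K$. By \eqref{transf},
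\begin{equation}\label{Tchi}
T\chi_u=Y_u,\quad u\in J .
\end{equation}
The Neumann series gives $T^{-1}=I+\mathbf L$, where $\mathbf L$ is a Volterra operator with a continuous kernel $L$. The equality $TT^{-1}=I$ reads
\begin{equation}\label{KL}
K(y,x)+L(y,x)+\int_x^yK(y,s)L(s,x)\,ds=0,\quad 0\le x\le y\le\pi .
\end{equation}
In particular, $L(x,x)=-U(x)$.

For the rest of this section, let $\mathscr S\in\mathcal S_{\Omega,\eps}$. For $x,t\in[0,\pi]$, define the continuous kernels
$$
F(x,t):=\frac{f(x+t)+f(x-t)}2,\qquad A(x,t):=\int_0^xK(x,s)F(s,t)\,ds .
$$
Since $f$ is even and Hermitian, $F(x,t)=F(t,x)=F^*(x,t)$. Let $\mathbf F$ be the integral operator with the kernel $F$.

\begin{lem}\label{lem:GL}
We have $I+\mathbf F\ge\eps^2I$ and
\begin{align}
F(x,t)+A(x,t)&=-K(x,t),\quad t\le x,\label{GL}\\
F(x,t)+A(x,t)&=L^*(t,x),\quad\ \ t\ge x.\label{GLup}
\end{align}
\end{lem}

\begin{proof}
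Expanding $(T^{-1})^*Y$ in the orthonormal basis $\{Y_u\}$ and using \eqref{Tchi}, we get
$$
T^{-1}(T^{-1})^*Y=\sum_{u\in J}(\chi_u,Y)\chi_u,\quad Y\in L_2((0,\pi);\mathbb C^m).
$$
The same sum for $\mathscr S^0$ equals $Y$. The operator $Y\mapsto(\chi_u,Y)\chi_u$ has the kernel $\be_u\cos\rho_ux\cos\rho_ut$, and the series \eqref{deff} converges uniformly. Subtracting the two sums therefore gives
\begin{equation}\label{fact}
I+\mathbf F=T^{-1}(T^{-1})^* .
\end{equation}
By \eqref{Tchi}, inequality \eqref{RB} means that $\|T\|\le\eps^{-1}$. Hence $\|T^*\|\le\eps^{-1}$, and
$$
(Y,(I+\mathbf F)Y)=\|(T^*)^{-1}Y\|_{L_2}^2\ge\eps^2\|Y\|_{L_2}^2 .
$$
Multiplying \eqref{fact} by $T$ on the left, we find $\mathbf F+\mathbf K\mathbf F=\mathbf L^*-\mathbf K$. Comparing the kernels yields \eqref{GL} and \eqref{GLup} almost everywhere, and by continuity on the closed triangles.
\end{proof}

Relation \eqref{GL} is the Gelfand-Levitan equation. Together with \eqref{GLup}, it gives a formula for $Q=2U'$ that contains no derivatives of $K$.

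\begin{lem}[Riccati identity]\label{lem:ric}
For almost all $x\in(0,\pi)$,
\begin{equation}\label{ric}
\tfrac12Q(x)=U'(x)=U^2(x)-G(x),
\end{equation}
where
\begin{equation}\label{defG}
G(x):=f'(2x)+B(x)+B^*(x),\quad B(x):=\frac12\int_0^xK(x,s)\bigl(f'(x+s)+f'(x-s)\bigr)\,ds .
\end{equation}
\end{lem}

\begin{proof}
Let $0\le x<y\le\pi$. By \eqref{GL}, \eqref{GLup}, the symmetry of $F$, and \eqref{KL},
$$
A(y,x)-A^*(x,y)=-K(y,x)-L(y,x)=\int_x^yK(y,s)L(s,x)\,ds .
$$
Also, by \eqref{GL},
\begin{equation}\label{diag}
A(x,x)=-U(x)-\tfrac12\bigl(f(2x)+f(0)\bigr),
\end{equation}
so $A(x,x)$ is Hermitian. Consequently,
$$
A(y,y)-A(x,x)=\bigl[A(y,y)-A(y,x)\bigr]+\bigl[A(x,y)-A(x,x)\bigr]^*+\int_x^yK(y,s)L(s,x)\,ds .
$$
Divide this by $y-x$ and let $y\downarrow x$. The two brackets become
$$
\int_0^zK(z,s)\,\frac{F(s,y)-F(s,x)}{y-x}\,ds\qquad\text{with $z=y$ and $z=x$, respectively.}
$$
Since $f\in W$, the difference quotient tends to $\frac12(f'(x+s)+f'(x-s))$ in $L_2(0,\pi)$ as a function of $s$. Since $K$ is continuous, $K(y,\cdot)\to K(x,\cdot)$ in $L_2(0,\pi)$, both functions being extended by zero. Hence both integrals tend to $B(x)$. The last term tends to $K(x,x)L(x,x)=-U^2(x)$.

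Thus $A(x,x)$ has the right derivative $B(x)+B^*(x)-U^2(x)$. By \eqref{diag}, this derivative equals $-U'(x)-f'(2x)$ almost everywhere, which is \eqref{ric}.
\end{proof}

\section{Uniform boundedness and stability}\label{sec:stab}

In this section, we prove the two theorems together and then check that their exponents cannot be improved.

\begin{proof}[Proof of Theorems~\ref{thm:bound} and~\ref{thm:stab}]
We may assume $Z<\infty$. Recall that $\eps\le1$. By Lemma~\ref{lem:f},
\begin{equation}\label{estf}
\|F\|_\infty+\|f'\|_{L_2}\le C,\qquad \|\hat F\|_\infty+\|\hat f'\|_{L_2}\le CZ .
\end{equation}
Each estimate below that involves only $\mathcal L$ holds for $\tilde{\mathcal L}$ as well.

\smallskip
\underline{\textsc{Step 1}: The kernel $K$.}
Fix $x$, and let continuous matrix functions $g$ and $p$ satisfy
$$
g(t)+\int_0^xg(s)F(s,t)\,ds=p(t),\quad 0\le t\le x .
$$
Take adjoints and apply $I+\mathbf F\ge\eps^2I$ to the columns of $g^*$, extended by zero to $(0,\pi)$. This gives $\eps^2\|g\|_{L_2}^2\le\|g\|_{L_2}\|p\|_{L_2}$. Returning to the equation, we obtain
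\begin{equation}\label{coerc}
\|g\|_\infty\le\|p\|_\infty+C\|g\|_{L_2}\le C\eps^{-2}\|p\|_\infty .
\end{equation}
By \eqref{GL}, we may take $g=K(x,\cdot)$ and $p=-F(x,\cdot)$. Subtracting the equations \eqref{GL} for $\mathcal L$ and $\tilde{\mathcal L}$, we see that we may also take
$$
g=\hat K(x,\cdot),\qquad p=-\hat F(x,\cdot)-\int_0^x\tilde K(x,s)\hat F(s,\cdot)\,ds .
$$
With these two choices in turn, \eqref{estf} and \eqref{coerc} yield
\begin{equation}\label{estK}
\|U\|_\infty\le\|K\|_\infty\le C\eps^{-2},\qquad \|\hat U\|_\infty\le\|\hat K\|_\infty\le C\eps^{-4}Z .
\end{equation}
As $h=U(0)$ and $H=-U(\pi)$, this proves the required bounds for $h$, $H$, $\hat h$, and $\hat H$.

\smallskip
\underline{\textsc{Step 2}: The potential.}
The function $B$ in \eqref{defG} is bilinear in $K$ and $f'$. So \eqref{estf} and \eqref{estK} give
$$
\|G\|_{L_2}\le C\eps^{-2},\qquad \|\hat G\|_{L_2}\le C\eps^{-4}Z .
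$$
Since $U$ is Hermitian, integrating the trace of \eqref{ric} shows that
$$
\|U\|_{L_2}^2=\tr\bigl(U(\pi)-U(0)\bigr)+\int_0^\pi\tr G(x)\,dx\le C\eps^{-2}.
$$
Now \eqref{ric} and the equality $U^2-\tilde U^2=U\hat U+\hat U\tilde U$ imply
\begin{align*}
\tfrac12\|Q\|_{L_2}&\le\|U\|_{L_2}\|U\|_\infty+\|G\|_{L_2}\le C\eps^{-3},\\
\tfrac12\|\hat Q\|_{L_2}&\le\bigl(\|U\|_{L_2}+\|\tilde U\|_{L_2}\bigr)\|\hat U\|_\infty+\|\hat G\|_{L_2}\le C\eps^{-5}Z .
\end{align*}
Both theorems are proved.
\end{proof}

\begin{remark}\label{rem:omega}
Condition \eqref{omega0}, which was used only to estimate $H$ and $\hat H$, follows from \eqref{asympt}. Indeed, let $\rho\to+\infty$. By \eqref{transf}, $\vv$ is bounded, so \eqref{volt} gives $\vv(x,\rho^2)=\cos\rho x\,I_m+O(\rho^{-1})$ uniformly in $x$. Differentiating \eqref{volt} and using the Riemann-Lebesgue lemma, we get
$$
\vv'(\pi,\rho^2)+H\vv(\pi,\rho^2)=-\rho\sin\rho\pi\,I_m+(H+U(\pi))\cos\rho\pi+o(1).
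$$
At $\rho=\rho_{nk}=n-1+o(n^{-1})$, the left-hand side annihilates the bounded vectors $v_{nk}$. Hence $(H+U(\pi))V_n\to0$. Since $V_nV_n^*\to\frac2\pi I_m$, this gives \eqref{omega0}.
\end{remark}

\begin{remark}
Relation \eqref{Tchi} also gives the uniform Riesz bound for the direct problem, which is obtained in \cite[Section~5]{Bond25} by compactness. For any problem $\mathcal L$, the system $\chi_u=T^{-1}Y_u$ is a Riesz basis, and \eqref{RB} holds with $\eps=\|T\|^{-1}$. By the proof of Lemma~\ref{lem:K},
$$
\|T\|\le1+\pi\bigl(\|h\|+\|Q\|_{L_1}\bigr)\exp\bigl(\pi\|Q\|_{L_1}\bigr).
$$
\end{remark}

\begin{example}
The classical operation of changing one norming constant shows that the exponents $3$ and $5$ are optimal. Let $m=1$. For $a>\pi$, consider the problem with
$$
Q_a(x)=\frac2{(a-x)^2},\qquad h_a=\frac1a,\qquad H_a=-\frac1{a-\pi}.
$$
Direct differentiation shows that
$$
\vv(x,\rho^2)=\cos\rho x+\frac{\sin\rho x}{\rho(a-x)},\qquad
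\vv^2(x,\rho^2)=\cos^2\rho x+\frac{d}{dx}\,\frac{\sin^2\rho x}{\rho^2(a-x)},
$$
and $\vv'(\pi,\rho^2)+H_a\vv(\pi,\rho^2)=-\rho\sin\rho\pi$. Hence $\rho_n=n-1$, and the numbers $\be_n=\|\vv(\cdot,\la_n)\|_{L_2}^{-2}$ are $\be_1=\frac1\pi-\frac1a$ and $\be_n=\frac2\pi$ for $n\ge2$. The functions $\chi_n$ are orthogonal, with $\|\chi_1\|_{L_2}^2=1-\pi/a$ and $\|\chi_n\|_{L_2}=1$ for $n\ge2$.

Given $\eps\in(0,1)$, define $a$ by $1-\pi/a=\eps^2$, so that $a-\pi=a\eps^2$. The spectral data corresponding to any parameter $b\ge a$ belong to $\mathcal S_{1,\eps}$. For the parameters $a$ and $b$ and one-element blocks, $Z=\frac1a-\frac1b$. As $\eps\to0$,
$$
\|Q_a\|_{L_2}\asymp(a-\pi)^{-3/2}\asymp\eps^{-3},\qquad
\lim_{b\downarrow a}\frac{\|Q_a-Q_b\|_{L_2}}{Z}=4a^2\bigl\|(a-x)^{-3}\bigr\|_{L_2}\asymp\eps^{-5}.
$$
Multiplying the coefficients by $I_m$ gives the same conclusion for any $m$, with $\Omega=\sqrt m$.
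\end{example}

\end{document}
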